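# IDENTIFIABILITY OF A CONVEX SUPPORT UNDER UNKNOWN SYMMETRIC NOISE

Claude

*Autonomous unpublished manuscript*

A random vector with convex support is observed through additive noise, of which nothing is known except that it is symmetric. In general the support cannot be recovered in this model. We prove that it can, in every dimension, when the density is Lipschitz and positive on its support and satisfies an explicit asymmetry condition at the boundary. For each given support this condition holds on an open dense set of densities. No smoothness or curvature of the boundary is required. In particular, the uniform law on a strictly convex body is identifiable under every symmetric noise exactly when the body has no center of symmetry. This also decides when the cross covariogram of a strictly convex body and another convex body is symmetric. We construct a strongly consistent estimator of the support that uses only the noisy sample.

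**1. Introduction.** The additive measurement error model is

$$Y=X+\varepsilon,\qquad Y\in\mathbb R^d,\tag{1}$$

where $X$ and $\varepsilon$ are independent and only copies of $Y$ are observed. In frontier estimation and in imaging, the object of interest is often the support of $X$. Most of the theory treats the law of $\varepsilon$ as known. Goldenshluger and Tsybakov [12] estimate a univariate endpoint, Goldenshluger and Zeevi [13] recover a convex set from a blurred image, and Brunel, Klusowski and Yang [5] estimate a convex body from uniform points with Gaussian errors. The last authors note that their method extends to other noise laws, provided these are known.

When the noise law is unknown, some structure must replace it. Gassiat, Le Corff and Lehéricy [11] assume that $\varepsilon$ splits into independent blocks, and Capitao-Miniconi, Gassiat and Lehéricy [6] estimate supports in that setting. Another natural assumption is that $\varepsilon$ and $-\varepsilon$ have the same law. It identifies finite location mixtures (Bordes, Mottelet and Vandekerkhove [3]; Hunter, Wang and Hettmansperger [17]). Delaigle and Hall [8] use it for general univariate deconvolution, and Florens, Simar and Van Keilegom [9] for a univariate endpoint. The obstacle is that a symmetric convolution factor can be moved from the signal to the noise. In [8] such factors are essentially excluded by assumption. For finite arrays they correspond to factors of a polynomial (Hayes [14]). For a density they correspond to factors of an entire function, which are hard to exclude from geometric information; see Problem 3 in Bianchi [2].

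The same obstacle arises for the cross covariogram $g_{K,L}(x)=\operatorname{vol}(K\cap(L+x))$ of two convex bodies. For polygons, Bianchi [1] proved that $g_{K,L}$ has a center of symmetry only if $K$ and $L$ are translates or are both centrally symmetric. His later uniqueness theorem for $g_{K,L}$ covers planar $C^8$ bodies with positive curvature [2]. The complementary problem of recovering $K$ from $g_{K,K}$ has recently been solved in dimension three [20].

To our knowledge, it has remained open whether a convex support in dimension $d\ge2$ is identifiable when the noise is only assumed symmetric. We give a positive answer under a condition that can be read off the boundary. The closest technique is due to Kobayashi [18] and Bianchi [2]. For smooth, positively curved bodies they locate the complex zeros of the Fourier transform in terms of the curvatures at opposite points, and [2] uses the analytic dependence of these zeros on the direction. For a general convex body there is no such expansion. We replace it by a statement about typical rays, and we replace analytic continuation by a convexity argument.

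Section 2 states the identifiability results. Section 3 explains the method and introduces the estimator. Section 4 gives examples showing the role of the assumptions, and Section 5 contains the proofs.

**2. Identifiability.** Let $d\ge2$ and let $\mathbb S$ be the unit sphere. A convex body is a compact convex set with nonempty interior. A law is called symmetric if it is invariant under $x\mapsto-x$. We denote by $\mathcal P$ the set of densities $f$ that vanish outside a convex body $K=K_f$ and are Lipschitz and strictly positive on $K$. The uniform density $U_K$ belongs to $\mathcal P$.

Let $\sigma$ be surface measure on $\partial K$ and $\nu$ the outer unit normal, defined $\sigma$-almost everywhere. For Borel sets $B\subset\mathbb S$, put

$$\mu_f(B)=\int_{\{\nu\in B\}}f^2\,d\sigma,\qquad \check\mu_f(B)=\mu_f(-B).\tag{2}$$

Let $E_f$ be the linear span of the support of $\mu_f-\check\mu_f$. Our assumption is the following.

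C. $E_f=\mathbb R^d$.

We ask what can be deduced from

$$f*Q=P'*Q',\tag{3}$$

where $Q$ and $Q'$ are arbitrary symmetric laws.

THEOREM 2.1. *Let $f\in\mathcal P$ have support $K$. Let $P'$ be a compactly supported law and $K'$ the convex hull of its support. Suppose that* (3) *holds.*

(i) *There are compact convex sets $\Sigma$ and $\Sigma'$, symmetric about the origin, such that $K+\Sigma'=K'+\Sigma$ and $\Sigma\subset E_f^\perp$. In particular, under* C, *$K'=K+\Sigma'\supset K$.*

(ii) *Under* C, *if $P'$ has a density in $\mathcal P$, then $K'=K$.*

Condition C is imposed on only one of the two competing models. It is also mild.

PROPOSITION 2.1. (i) *For every convex body $K$, the densities satisfying* C *form an open dense subset of $\{f\in\mathcal P:K_f=K\}$ for the uniform norm.*

(ii) *If $K_f$ is strictly convex,* C *holds if and only if $\mu_f\ne\check\mu_f$.*

(iii) *If $K$ is strictly convex, or if $d=2$, then $U_K$ satisfies* C *if and only if $K$ is not centrally symmetric.*

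For uniform laws on strictly convex bodies the answer is therefore complete.

COROLLARY 2.1. *Let $K$ be a convex body, strictly convex if $d\ge3$. The following are equivalent.*

(a) *$K$ is not centrally symmetric.*

(b) *For all convex bodies $L$ and all symmetric laws $Q,Q'$, the equality $U_K*Q=U_L*Q'$ implies $L=K$ and $Q'=Q$.*

COROLLARY 2.2. *Let $K$ be as in Corollary* 2.1 *and let $L$ be any convex body. Then $g_{K,L}$ has a center of symmetry if and only if $K$ and $L$ are translates or are both centrally symmetric.*

**3. Methodology and theoretical results.**

3.1. *Eliminating the noise.* Let $F(z)=\int e^{z\cdot x}f(x)\,dx$ and $G(z)=\int e^{z\cdot x}\,dP'(x)$ for $z\in\mathbb C^d$. The characteristic functions of $Q$ and $Q'$ are real, and positive near zero. Thus (3) makes $F(i\xi)\overline{G(i\xi)}$ real for small real $\xi$, and analyticity gives

$$F(z)G(-z)=F(-z)G(z),\qquad z\in\mathbb C^d.\tag{4}$$

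This reduction is the one used for mixtures in [3]. Conversely, let $\check P'$ be the reflection of $P'$. If (4) holds, then $Q=P'*\check P'$ and $Q'=f*\check P'$ are symmetric and satisfy (3).

3.2. *Even factors.* Relation (4) gives factorizations $F=AS$ and $G=AS'$ with $S$ and $S'$ even. The set $\Sigma$ measures the growth of $S$, and we control it in three stages.

First, along typical rays $F$ is asymptotically a sum of two terms, coming from opposite sides of $K$. Their energies are given by $\mu_f$ and $\check\mu_f$. Second, the zeros of $S$ on such a ray come in mirror pairs, and a positive density of pairs forces the two terms to have equal modulus. So $S$ has few zeros in the directions charged by $\mu_f-\check\mu_f$. Third, the averaged growth of $S$ is a seminorm of the direction, so it vanishes on all of $E_f$.

3.3. *A contrast function and an estimator.* Let $Y_1,\dots,Y_n$ be independent observations from (1), with characteristic function $\phi$ and empirical characteristic function $\phi_n$. Write $\hat g(\xi)=\int e^{i\xi\cdot x}g(x)\,dx$. For $g\in\mathcal P$, set

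$$D(g)=\int\Big(\operatorname{Im}\big[\phi(\xi)\overline{\hat g(\xi)}\big]\Big)^2e^{-|\xi|^2}\,d\xi,\tag{5}$$

and define $D_n$ in the same way with $\phi_n$.

For an integer $M\geq1$, let $\mathcal P_M$ consist of the $g\in\mathcal P$ such that $K_g\subset B(0,M)$ and, on $K_g$, the function $g$ is $M$-Lipschitz with values in $[1/M,M]$. Let $M_n$ be the least $M$ for which some $g\in\mathcal P_M$ has $D_n(g)\le n^{-1/2}$. Let $\hat K_n$ be the support of any such $g\in\mathcal P_{M_n}$. If there is no such $M$, choose $\hat K_n$ arbitrarily.

THEOREM 3.1. *If $X$ has a density $f\in\mathcal P$ satisfying* C *and $\varepsilon$ is symmetric, then almost surely $\hat K_n\to K_f$ in Hausdorff distance.*

3.4. *Discussion of the remaining case.* When C fails, Theorem 2.1(i) still confines $\Sigma$ to $E_f^\perp$, but we do not classify the identifiable models. For uniform laws, the case left open is that of bodies in dimension $d\ge3$ that are not strictly convex and have $\{0\}\ne E_f\ne\mathbb R^d$. We also make no claim about rates of convergence or computational cost.

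**4. Examples.**

*Polytopes.* For a polytope $K$, call a facet unbalanced if there is no opposite parallel facet of the same area. Then $U_K$ satisfies C exactly when the normals of the unbalanced facets span $\mathbb R^d$. Every simplex qualifies.

*Prisms.* Let $K_a=\Delta\times[-a,a]\subset\mathbb R^3$, where $\Delta$ is a triangle. Let $Q_a$ be uniform on $\{0\}\times[-a,a]$. Then $U_{K_a}*Q_b=U_{K_b}*Q_a$. Here $E_f=\mathbb R^2\times\{0\}$, so C cannot be weakened to $\mu_f\neq\check\mu_f$.

*The density need not be identified.* Let $\psi(x)=(1-|x|^2)_+^2(2+x_1)$, and let $f_a$ be proportional to $a\psi+\nabla^2\psi$, where $\nabla^2$ is the Laplacian. On the unit sphere this function has boundary values $8(2+x_1)$. For large $a$, therefore, $f_a$ belongs to $\mathcal P$ and satisfies C. Its Laplace transform is proportional to $(a+z\cdot z)\int e^{z\cdot x}\psi(x)\,dx$, so any two of these densities satisfy (4). The support is identified, but the density is not.

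**5. Proofs.**

5.1. *Notation and preliminary results.* Fix $f\in\mathcal P$, and write $K=K_f$ and $\mu=\mu_f$. Let $h(x)=\max_{y\in K}x\cdot y$ be the support function of $K$. For $\theta\in\mathbb S$, define the width $w(\theta)=h(\theta)+h(-\theta)$ and the depth $\delta_\theta(x)=h(\theta)-\theta\cdot x$. Constants implied by $\lesssim$ and $\asymp$ depend only on $d$, the densities and fixed cutoff functions. We use standard facts of convex geometry from [21].

For a function $v$ on $\mathbb R$, write $\mathcal Lv(s)=\int v(t)e^{-st}\,dt$, and let $\|v\|$ be its $L^2$ norm. Let $\kappa$ be the derivative of order $2d$ of a nonzero, nonnegative function in $C_c^\infty(0,1)$, and put $m=\mathcal L\kappa$. Then $m$ vanishes to order $2d$ at zero, is positive on $\mathbb R\setminus\{0\}$, and decays rapidly on the imaginary axis. For $R>0$, define

$$\gamma(t)=\gamma_{R,\theta}(t)=R^{(d+1)/2}\int\kappa\big(t-R\delta_\theta(x)\big)f(x)\,dx.\tag{6}$$

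This function is supported in $[0,T+1]$, where $T=Rw(\theta)$, and

$$\mathcal L\gamma(s)=R^{(d+1)/2}\,m(s)\,e^{-Rsh(\theta)}F(Rs\theta).\tag{7}$$

LEMMA 5.1. (i) *We have $\int_{\mathbb S}\|\gamma_{R,\theta}\|^2d\theta\lesssim1$. The same holds with $\kappa$ replaced by its derivative or by $t\kappa(t)$.*

(ii) *For $r>0$, $\int_{\mathbb S}\operatorname{vol}\{x\in K:\delta_\theta(x)\le8r\}^2\,d\theta\lesssim r^{d+1}$.*

(iii) *If $b$ is Lipschitz and $\Psi\in C_c(\mathbb R^d\setminus\{0\})$, then, as $R\to\infty$,*

$$R\int\widehat{bf}(\xi)\,\overline{\hat f(\xi)}\,\Psi(\xi/R)\,d\xi\to(2\pi)^{d-1}\int_{\partial K}bf^2\int_{\mathbb R}\Psi(s\nu)\,\frac{ds}{s^2}\,d\sigma.$$

PROOF. Since $\int|f(x)-f(x-y)|^2dx\lesssim|y|$, Plancherel's theorem gives

$$\int_{\lambda\le|\xi|\le2\lambda}|\hat f|^2\,d\xi\lesssim\lambda^{-1},\qquad\lambda>0.\tag{8}$$

By (7) and polar coordinates, the integral in (i) equals

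$$\frac R\pi\int|m(i|\xi|/R)|^2(|\xi|/R)^{1-d}|\hat f(\xi)|^2\,d\xi.$$

Summing (8) over dyadic shells proves (i). The two other kernels are treated identically.

For (ii), take $R=1/r$. Then $\|\gamma\|\ge\mathcal L\gamma(1)\gtrsim r^{-(d+1)/2}\operatorname{vol}\{x\in K:\delta_\theta\le8r\}$, and (i) applies.

For (iii), the bound (8) and its analogue for $bf$ allow us to take $\Psi$ smooth. With $k=\hat\Psi$, the left-hand side is $R\int k(y)J(y/R)\,dy$, where $J(y)=\int b(x)f(x)f(x-y)\,dx$. We have $|J(y)-J(0)|\le C|y|$. Integration along lines parallel to $y$ gives, as $s\downarrow0$,

$$\frac{J(sy)-J(0)}s\to-\int_Kbf\,y\cdot\nabla f\,dx-\int_{\partial K}bf^2\,(y\cdot\nu)_-\,d\sigma.$$

All moments of $k$ vanish, so only the last term contributes. The Fourier transform of $t\mapsto t_-=\max(-t,0)$ is $-s^{-2}$ away from zero. Hence $\int k(y)(y\cdot\nu)_-\,dy=-(2\pi)^{d-1}\int\Psi(s\nu)s^{-2}ds$, which gives (iii). $\square$

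The bound (8) is a shell-averaged form of the average decay estimate for convex bodies [4]. We need one more power of the frequency in directions that avoid the normals.

LEMMA 5.2. *Let $B$ be a convex body with $B(0,1)\subset B\subset B(0,d)$, and let $e\in\mathbb S$. Let $b$ be $1$-Lipschitz on $B$ with $|b|\le1$. Suppose that $b$ vanishes within distance $1/4$ of the two supporting hyperplanes orthogonal to $e$. Put $\Gamma=\{\xi:|\xi/|\xi|-e|\le1/(40d)\}$. Then, for $\Lambda>0$,*

$$\int_{\Gamma\cap\{\Lambda\le|\xi|\le2\Lambda\}}|\widehat{b\mathbf 1_B}|^2\,d\xi\le C_d\,\Lambda^{-2}.$$

PROOF. Approximating from inside, we may assume that $\partial B$ is smooth, with $1/5$ in place of $1/4$. Let $x_0$ maximize $e\cdot x$ on $B$. If $y\in\partial B$ and $b(y)\ne0$, then $(e-\nu(y))\cdot(x_0-y)\ge1/5$. Thus $|\nu(y)-e|\ge1/(10d)$, and likewise $|\nu(y)+e|\ge1/(10d)$. Call unit vectors satisfying these two inequalities admissible.

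Choose $k$ with $\hat k$ smooth, equal to one on $\Gamma\cap\{1\le|\xi|\le2\}$, and supported where $1/2\le|\xi|\le3$ and $|\xi/|\xi|-e|\le1/(20d)$. Write $k=\operatorname{div}\mathbf k$, where $\hat{\mathbf k}=i\xi\hat k/|\xi|^2$. For admissible $\nu$, the projection $\Pi_\nu\xi$ of $\xi$ onto $\nu^\perp$ stays away from zero on the support of $\hat k$. We can therefore define

$$\hat{\mathbf l}^\nu=i(\nu\cdot\hat{\mathbf k})\,\Pi_\nu\xi/|\Pi_\nu\xi|^2.$$

This gives Schwartz fields, depending smoothly on $\nu$, with $\nu\cdot\mathbf l^\nu=0$ and $\operatorname{div}\mathbf l^\nu=\nu\cdot\mathbf k$.

Write $g_\Lambda(x)=\Lambda^dg(\Lambda x)$. The divergence theorem yields

$$\Lambda\,k_\Lambda*(b\mathbf 1_B)=\mathbf k_\Lambda*(\mathbf 1_B\nabla b)-W,\qquad W(x)=\int_{\partial B}b(y)\,\nu(y)\cdot\mathbf k_\Lambda(x-y)\,d\sigma(y).$$

The first term on the right is bounded in $L^2$. A ball of radius $\rho$ has $\sigma$-measure $O(\rho^{d-1})$, so $\|W\|_\infty\lesssim\Lambda$.

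Next, $y\mapsto b(y)\mathbf l_\Lambda^{\nu(y)}(x-y)$ is a tangent field on $\partial B$. Its surface divergence integrates to zero, and it equals

$$-\Lambda\,b\,\nu\cdot\mathbf k_\Lambda(x-y)+O\big((1+|\nabla\nu(y)|)\,\Lambda^d(1+\Lambda|x-y|)^{-d-1}\big).$$

Consequently $\|W\|_1\lesssim\Lambda^{-1}\int_{\partial B}(1+|\nabla\nu|)\,d\sigma\lesssim\Lambda^{-1}$. The last step holds because surface area and total mean curvature are monotone under inclusion of convex bodies. Thus $\|W\|_2^2\le\|W\|_1\|W\|_\infty\lesssim1$, and Plancherel's theorem finishes the proof. $\square$

The next lemma says that the energy of $\gamma$ lies near the two ends of its support.

LEMMA 5.3. *For $M\ge10$, $\int_{\mathbb S}\int_{\{M\le t\le T-M\}}\gamma_{R,\theta}(t)^2\,dt\,d\theta\lesssim1/M$.*

PROOF. *Step* 1: *caps.* Fix $r\ge2/R$. Let $\mathcal C_\theta=\{x\in K:\delta_\theta(x)\le8r\}$, and put $\|\zeta\|_\theta=\max_{x,y\in\mathcal C_\theta}\zeta\cdot(x-y)$. By John's theorem, $\mathcal C_\theta$ is the image of a body as in Lemma 5.2 under an affine map. Its linear part $\mathsf T_\theta$ satisfies

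$$\|\mathsf T_\theta\|\lesssim1,\qquad|\det\mathsf T_\theta|\asymp\operatorname{vol}\mathcal C_\theta,\qquad|\mathsf T_\theta^*\zeta|\asymp\|\zeta\|_\theta.$$

Fix a small constant $\eta\in(0,1/10)$. For $w(\theta)\ge9r$, let $\mathcal U(\theta)=\{\theta_0\in\mathbb S:\|\theta_0-\theta\|_\theta\le\eta r\}$.

Take $\theta_0\in\mathcal U(\theta)$ and $x_0\in K$ with $\delta_\theta(x_0)=0$. Contracting toward $x_0$ shows that $|(\theta_0-\theta)\cdot(x_0-x)|\le\eta\max(r,\delta_\theta(x)/8)$ on $K$. It follows that $0\le\delta_{\theta_0}(x_0)\le\eta r$, and hence

$$|\delta_{\theta_0}-\delta_\theta|\le2\eta\max(r,\delta_\theta/8)\quad\text{on }K.\tag{9}$$

So $w(\theta_0)\ge8r$, and $\mathcal C_{\theta_0}$ lies between the images of $\mathcal C_\theta$ under the homotheties of center $x_0$ and ratios $7/8$ and $9/8$. In particular,

$$\|\theta-\theta_0\|_{\theta_0}\le2\eta r,\qquad\operatorname{vol}\mathcal C_{\theta_0}\asymp\operatorname{vol}\mathcal C_\theta.$$

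The cap $\mathcal C_\theta$ contains a ball of radius comparable to $r$, so $|\zeta|\lesssim\|\zeta\|_\theta/r$. Also $\|\theta\|_\theta=8r$. For a small constant $\eta'$, the ellipsoid $\{\theta+\zeta:|\mathsf T_\theta^*\zeta|\le\eta'r\}$ therefore lies in $B(0,2)$ and projects radially into $\mathcal U(\theta)$. Thus the spherical measure of $\mathcal U(\theta)$ is $\gtrsim r^d/\operatorname{vol}\mathcal C_\theta$.

*Step* 2: *one layer.* Let $I_r(\theta)=\int_{4Rr}^{5Rr}\gamma^2\,dt$. Fix $\beta\in C_c^\infty(1,7)$ equal to one on $[2,6]$, and put $f_{\theta_0}=\beta(\delta_{\theta_0}/r)f$.

Only points with $3.5r\le\delta_\theta\le5.5r$ enter $I_r(\theta)$. By (9), $f=f_{\theta_0}$ at these points whenever $\theta_0\in\mathcal U(\theta)$. Hence

$$I_r(\theta)\le N(\theta,\theta_0):=\frac{R^{d+1}}{2\pi}\int|m(it)|^2\,|\hat f_{\theta_0}(Rt\theta)|^2\,dt.$$

Apply Lemma 5.2 to the normalized cap $\mathcal C_{\theta_0}$, with $e$ parallel to $\mathsf T_{\theta_0}^*\theta_0$. The amplitude obtained from $f_{\theta_0}$ is bounded, has bounded Lipschitz constant, and vanishes where required. If $\eta$ is small enough and $\|\theta-\theta_0\|_{\theta_0}\le2\eta r$, then $\mathsf T_{\theta_0}^*\theta$ lies in $\Gamma$ and has length comparable to $r$.

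So the integral of $|\hat f_{\theta_0}|^2$ over these directions and over $\lambda\le|\xi|\le2\lambda$ is $\lesssim(\lambda r)^{-2}\operatorname{vol}\mathcal C_{\theta_0}$. Summing over dyadic $\lambda$ gives

$$\int_{\{\theta:\|\theta-\theta_0\|_{\theta_0}\le2\eta r\}}N(\theta,\theta_0)\,d\theta\lesssim\frac{\operatorname{vol}\mathcal C_{\theta_0}}{Rr^2}.$$

Now average the inequality $I_r\le N$ over $\theta_0\in\mathcal U(\theta)$ and integrate in $\theta$. Step 1, Fubini's theorem and Lemma 5.1(ii) yield

$$\int_{\{w\ge9r\}}I_r(\theta)\,d\theta\lesssim\frac1{Rr^{d+2}}\int_{\mathbb S}(\operatorname{vol}\mathcal C_{\theta_0})^2\,d\theta_0\lesssim\frac1{Rr}.\tag{10}$$

*Step* 3: *summation.* If $M\le t\le T/2$ and $t/5\le Rr\le2t/9$, then $t\in[4Rr,5Rr]$, $Rr\ge2$ and $9r\le w(\theta)$. Integrating (10) against $dr/r$ over $r\ge M/(5R)$ therefore bounds the contribution of $[M,T/2]$ by a multiple of $1/M$. Finally, $\gamma_{R,\theta}(T-t)$ has the form (6) for the direction $-\theta$ and the kernel $\kappa(-\cdot)$. The same argument handles $[T/2,T-M]$. $\square$

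5.2. *Limits along typical rays.* Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to one on $(-\infty,1/3]$ and to zero on $[2/3,\infty)$. Decompose

$$\gamma(t)=\gamma^+(t)+\gamma^-(t-T),\qquad\gamma^+(t)=\chi_0(t/T)\gamma(t).$$

Since $T\asymp R$, Lemmas 5.1 and 5.3 give, for $R\ge1$ and $M>0$,

$$\int_{\mathbb S}\|\gamma^\pm\|_{H^1}^2\,d\theta\lesssim1,\qquad\int_{\mathbb S}\int_{|t|\ge M}|\gamma^\pm|^2\,dt\,d\theta\lesssim\frac1M.\tag{11}$$

Let $f'\in\mathcal P$ be a second density, possibly equal to $f$. Primes denote the objects built from $f'$. Put $V_{R,\theta}=(\gamma^+,\gamma^-,\gamma'^+,\gamma'^-)\in L^2(\mathbb R)^4$, which is nonzero by (7). Let $\mathbb P_R$ be the image of the measure $\|V_{R,\theta}\|^2d\theta$ under $\theta\mapsto(\theta,V_{R,\theta}/\|V_{R,\theta}\|)$.

A point of $\mathbb S\times L^2(\mathbb R)^4$ is written $(u,v^+,v^-,v'^+,v'^-)$. We put $\varphi_\pm(t)=\mathcal Lv^\pm(it)$ and $\varphi'_\pm(t)=\mathcal Lv'^\pm(it)$, in the $L^2$ sense. Finally, let $\omega(t)=(2\pi)^{d-1}|m(it)|^2t^{-d-1}$. This function is integrable and almost everywhere positive on $(0,\infty)$.

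LEMMA 5.4. *Every sequence tending to infinity has a subsequence $(R_k)$ along which $\mathbb P_{R_k}$ converges weakly to a finite measure $\mathbb P$. Each point of the support of $\mathbb P$ is the limit of $(\theta_k,V_{R_k,\theta_k}/\|V_{R_k,\theta_k}\|)$ for some sequence $(\theta_k)$. For bounded Borel functions $\Xi$,*

$$\int\!\!\int_0^\infty\Xi(u,t)\big(|\varphi_+(t)|^2-|\varphi_-(t)|^2\big)\,dt\,d\mathbb P=\int\!\!\int_0^\infty\Xi(u,t)\,\omega(t)\,dt\,d(\mu-\check\mu)(u).\tag{12}$$

PROOF. By (11), the $\mathbb P_R$ have bounded mass, and the $\mathbb P_R$-integrals of $\|v\|_{H^1}^2+\int|t|^{1/2}|v|^2dt$ are bounded. The sublevel sets of this functional are compact in $L^2$. Thus the family is tight, and the first two assertions follow.

Let $\chi\in C(\mathbb S)$ and $\psi\in C_c(0,\infty)$. We compute in two ways the limit of

$$\int_{\mathbb S}\chi(\theta)\int\psi(t)\,|\mathcal L\gamma(it)|^2\,dt\,d\theta.$$

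First, $\mathcal L\gamma(it)=\mathcal L\gamma^+(it)+e^{-iTt}\mathcal L\gamma^-(it)$. The cross term disappears by tightness and the Riemann–Lebesgue lemma. Second, we can use (7) and Lemma 5.1(iii) with $b=1$ and $\Psi(t\theta)=\chi(\theta)\psi(t)|m(it)|^2t^{1-d}$. This gives

$$\int\chi(u)\int\psi\,(|\varphi_+|^2+|\varphi_-|^2)\,dt\,d\mathbb P=\int\chi\,d(\mu+\check\mu)\int\psi\omega\,dt.\tag{13}$$

Define $\tilde\gamma$ by (6) with $\delta_\theta f$ in place of $f$. Write $R\delta_\theta=t-(t-R\delta_\theta)$. Lemma 5.1(i) for the kernel $t\kappa(t)$, together with (11), shows that

$$\int_{\mathbb S}\|\tilde\gamma-w(\theta)\gamma^-(\cdot-T)\|^2\,d\theta\to0.$$

Repeat the previous computation with $\mathcal L\tilde\gamma\,\overline{\mathcal L\gamma}$ in place of $|\mathcal L\gamma|^2$. Lemma 5.1(iii) applies to each term of $\delta_\theta(x)=h(\theta)-\sum_j\theta_jx_j$. At a boundary point $x$ with normal $\nu$, we have $\delta_\nu(x)=0$ and $\delta_{-\nu}(x)=w(\nu)$. Therefore

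$$\int\chi(u)w(u)\int\psi\,|\varphi_-|^2\,dt\,d\mathbb P=\int\chi w\,d\check\mu\int\psi\omega\,dt.$$

As $w>0$, this identity and (13) prove (12) for $\Xi=\chi\psi$. Such products determine finite measures. $\square$

We now relate the two limits $\varphi_\pm$ to zeros. We use the following facts on the Hardy space $H^2$ of the right half-plane [10]. Let $P_{s_0}[\cdot]$ denote the Poisson integral at $s_0$. If $0\ne g\in H^2$, its boundary values are almost everywhere nonzero and $\log|g|$ is Poisson integrable. For any collection $(s_j)$ of its zeros in the half-plane,

$$\log|g(s_0)|+\frac12\sum_j\log\Big(1+\frac{4\operatorname{Re}s_0\operatorname{Re}s_j}{|s_0-s_j|^2}\Big)\le P_{s_0}[\log|g|].\tag{14}$$

LEMMA 5.5. *Let $T_k\to\infty$. Let $v_k$ be supported in $[0,T_k+1]$, with $\|v_k-v^+-v^-(\cdot-T_k)\|\to0$ for some $v^\pm\in L^2(\mathbb R)$. Let $Z_k$ be a collection of zeros of $\mathcal Lv_k$, with multiplicities, that is invariant under $s\mapsto-\bar s$. Suppose that its counting measure, divided by $T_k$, converges vaguely to a measure on the imaginary axis with bounded density $c(t)$. Then $|\varphi_+|=|\varphi_-|$ almost everywhere on $\{c>0\}$.*

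PROOF. The function $v^+$ is supported in $[0,\infty)$. Suppose that $v^+\ne0$, fix $a>0$, and put $g_k(s)=\mathcal Lv_k(s-a/T_k)$. Then $g_k\in H^2$, and $g_k\to\mathcal Lv^+$ in the open half-plane. On the boundary,

$$g_k(it)=\varphi_+(t)+e^ae^{-iT_kt}\varphi_-(t)+o(1)\quad\text{in }L^2.$$

For $\eta>0$, the map $z\mapsto\log(\eta+|z|)$ is Lipschitz. Since $e^{-iT_kt}$ equidistributes on the circle,

$$\limsup_kP_{s_0}[\log|g_k|]\le P_{s_0}\Big[\frac1{2\pi}\int_0^{2\pi}\log\big(\eta+|\varphi_++e^{a+i\vartheta}\varphi_-|\big)\,d\vartheta\Big].$$

As $\eta\downarrow0$, Jensen's formula turns the right-hand side into $P_{s_0}[\log\max(|\varphi_+|,e^a|\varphi_-|)]$.

Each point of $Z_k$ with nonnegative real part gives a zero of $g_k$ with real part at least $a/T_k$. By the symmetry of $Z_k$, these points carry at least half of the limiting measure. The second term of (14) for $g_k$ thus has lower limit at least $\pi aP_{s_0}[c]$. We obtain

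$$\pi aP_{s_0}[c]\le P_{s_0}\big[\log\max(|\varphi_+|,e^a|\varphi_-|)\big]-\log|\mathcal Lv^+(s_0)|.$$

Let $s_0$ tend nontangentially to $it$. Fatou's theorem gives, for almost every $t$,

$$\pi a\,c(t)\le\log^+\big(e^a|\varphi_-(t)|/|\varphi_+(t)|\big).$$

Taking small rational $a$, we find that $c=0$ almost everywhere on $\{|\varphi_+|>|\varphi_-|\}$. This is trivially true if $v^+=0$. Applying the result to $v_k(T_k+1-\cdot)$ exchanges the two signs. $\square$

5.3. *Growth of even factors.* We use scaling limits of plurisubharmonic functions, as in Hörmander and Sigurdsson [16]. For a fixed constant $C$, let $\mathcal H$ be the class of plurisubharmonic $p$ on $\mathbb C^d$ with $p(0)=0$ and $p(z)\le C|z|$. We need the following standard facts ([15], Theorem 4.1.9, and [19]).

- The class $\mathcal H$ is compact in $L^1_{\rm loc}$. If $p_k\to p$ in $\mathcal H$ and $z_k\to z$, then $\limsup p_k(z_k)\le p(z)$ (Hartogs). The same holds for $d=1$.
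- Let $g$ be subharmonic on $\mathbb C$ with $g\le C(1+|\zeta|)$. If $g\le a$ on $i\mathbb R$ and $\limsup_{t\to+\infty}g(t)/t\le b$, then $g(1)\le a+b$ (Phragmén–Lindelöf).
- A nonnegative divisor in $\mathbb C^d$ whose area in the ball of radius $r$ is $O(r^{2d-1})$ is the divisor of an entire function of order at most one (Lelong; see [19], Chapter 3).

In the next two lemmas, $h$ is the support function of any compact convex set, and $H(z)=h(\operatorname{Re}z)$. For $u\in\mathbb S$, we write $p^u(\lambda)=p(\lambda u)$, $\lambda\in\mathbb C$.

LEMMA 5.6. *Let $p_k\to p$ and $q_k\to q$ in $\mathcal H$, with $p_k+q_k\le H$. Suppose that $u_k\to u$ in $\mathbb S$ and $(p_k+q_k)(\pm u_k)\to h(\pm u)$. Then $p_k^{u_k}\to p^u$ in $L^1_{\rm loc}(\mathbb C)$, and $p^u+q^u=H^u$.*

PROOF. Let $\tilde p,\tilde q$ be limits of $p_k^{u_k},q_k^{u_k}$ along a subsequence. Hartogs' inequality gives $\tilde p\le p^u$ and $\tilde q\le q^u$, while $p^u+q^u\le H^u$. It also gives $(\tilde p+\tilde q)(\pm1)\ge H^u(\pm1)$. The function $H^u$ is harmonic in the left and right half-planes. By the maximum principle, $\tilde p+\tilde q=H^u$. So all these inequalities are equalities, and every subsequential limit $\tilde p$ equals $p^u$. $\square$

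For $p\in\mathcal H$, let $\mathcal M_kp(z)=k^{-1}\int_0^ke^{-\tau}p(e^\tau z)\,d\tau$. This function also belongs to $\mathcal H$.

LEMMA 5.7. *Let $p,q\in\mathcal H$ satisfy $p(z)=p(-z)=p(\bar z)$ and $p+q\le H$, with equality on $\mathbb R^d$. Suppose that $\mathcal M_kp\to p_*$ and $\mathcal M_kq\to q_*$ along a subsequence. Then $p_*+q_*=h$ on $\mathbb R^d$, and $p_*$ is a seminorm on $\mathbb R^d$. It vanishes at every $u\in\mathbb S$ for which $p^u$ is harmonic.*

PROOF. Lemma 5.6 gives $p_*^u+q_*^u=H^u$ and $(\mathcal M_kp)^u\to p_*^u$. If $p^u$ is harmonic, it is affine by its growth. Being even and zero at the origin, it vanishes, and so $p_*(u)=0$.

The functions $e^{-\tau}p(e^\tau\cdot)$ are bounded in $L^1_{\rm loc}$. Shifting the interval of integration in $\mathcal M_k$ therefore shows that $p_*(tz)=tp_*(z)$ for $t>0$. Moreover $p_*^u$ is harmonic off the imaginary axis, because $p_*^u+q_*^u$ is. Homogeneity and the two symmetries now force $p_*^u(\lambda)=p_*(u)|\operatorname{Re}\lambda|$. In particular $p_*=0$ on $i\mathbb R^d$.

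Let $x,y\in\mathbb R^d$. By homogeneity and upper semicontinuity, $\limsup_{t\to\infty}p_*(tx+iy)/t\le p_*(x)$. The Phragmén–Lindelöf principle for $\zeta\mapsto p_*(\zeta x+iy)$ gives $p_*(x+iy)\le p_*(x)$. The same principle for $\zeta\mapsto p_*(x+\zeta y)$ then gives $p_*(x+y)\le p_*(x)+p_*(y)$. $\square$

5.4. *Proof of Theorem* 2.1. We use only (4).

*Step* 1: *factorization.* Consider the greatest common divisor of the zero divisors of $F(z)$ and $F(-z)$. By Jensen's formula and Lelong's theorem, it is the divisor of an entire function $S$ of order at most one. We normalize $S(0)=1$. The quotient $S(z)/S(-z)$ is the exponential of a linear form, so after multiplying by an exponential we may take $S$ even. These properties determine $S$, and hence $S(\bar z)=\overline{S(z)}$.

Hadamard's theorem gives $S(\lambda z)=\prod_j(1-\lambda^2/\lambda_j^2)$. The $\lambda_j$ are zeros of $F(\lambda z)$, so at most $Cr|z|$ of them satisfy $|\lambda_j|\le r$. It follows that $\log|S(z)|\le C|z|$.

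Put $A=F/S$. The divisors of $A(z)$ and $A(-z)$ have no common component, and (4) reads $A(z)G(-z)=A(-z)G(z)$. Thus $S'=G/A$ is entire and even, with $S'(\bar z)=\overline{S'(z)}$.

The bound $\log|\Phi(z)|\le C|z|$ passes, with a larger constant, to an entire quotient $\Phi=\Phi_1/\Phi_2$ with $\Phi_1(0)=\Phi_2(0)=1$. Indeed, on each complex line through zero, the circular mean of $\log^-|\Phi_2|$ is at most that of $\log^+|\Phi_2|$, and the Poisson inequality applies to $\log^+|\Phi|$. So the bound holds for $A$ and $S'$.

*Step* 2: *scaling limits.* Choose $R_k\to\infty$ such that $R_k^{-1}\log|\Phi(R_kz)|$ converges in $\mathcal H$ to $p$, $q$ and $p'$ for $\Phi=S$, $A$ and $S'$, respectively. We have $|F(z)|\le e^{h(\operatorname{Re}z)}$, and $R^{-1}\log F(Ru)\to h(u)$ uniformly on $\mathbb S$. The same holds for $G$ and the support function $h'$ of $K'$.

Lemma 5.6 thus applies to $(p,q,h)$ and to $(p',q,h')$. So does Lemma 5.7, along a common subsequence. We obtain $p_*+q_*=h$ and $p'_*+q_*=h'$ on $\mathbb R^d$. Let $\Sigma$ and $\Sigma'$ be the symmetric convex sets whose support functions are the seminorms $p_*$ and $p'_*$. Then $K+\Sigma'=K'+\Sigma$.

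The Riesz measure of $H^u$ has constant density $w(u)/2\pi$ on the imaginary axis. Hence that of $p^u$ has an even density $c_u(t)\in[0,w(u)/2\pi]$ on this axis. By Lemma 5.6, whenever $\theta_k\to u$, the counting measure of the zeros of $s\mapsto S(R_ks\theta_k)$, divided by $R_k$, converges vaguely to $c_u(t)\,dt$. In particular this measure depends measurably on $u$, and we take $c_u(t)$ jointly Borel.

*Step* 3: *proof of* (i). Apply Lemma 5.4 to a subsequence of $(R_k)$, with $f'=f$. Take a point of the support of $\mathbb P$ and a corresponding sequence $(\theta_k)$. By (7), the zeros of $S(R_ks\theta_k)$ are zeros of $\mathcal L\gamma_{R_k,\theta_k}$. They are invariant under $s\mapsto-\bar s$.

Lemma 5.5, applied to $v_k=\gamma_{R_k,\theta_k}/\|V_{R_k,\theta_k}\|$, gives $c_u(|\varphi_+|^2-|\varphi_-|^2)=0$ almost everywhere. Taking $\Xi(u,t)=\chi(u)c_u(t)$ in (12), we find

$$\int\chi(u)\Big(\int_0^\infty c_u\,\omega\,dt\Big)\,d(\mu-\check\mu)(u)=0$$

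for every bounded Borel $\chi$. So $c_u=0$ for $|\mu-\check\mu|$-almost every $u$. For these $u$ the function $p^u$ is harmonic, and $p_*(u)=0$ by Lemma 5.7. Since $p_*$ is a seminorm, it vanishes on $E_f$. This means that $\Sigma\subset E_f^\perp$.

*Step* 4: *proof of* (ii). Now $P'$ has a density $f'\in\mathcal P$, and $K'=K+\Sigma'$. Apply Lemma 5.4 to the pair $(f,f')$. We claim that $|\varphi_+|=|\varphi_-|$ almost everywhere, at each point of the support of $\mathbb P$ with $p'_*(u)>0$.

Given $\theta$, choose $y\in\Sigma'$ with $\theta\cdot y=p'_*(\theta)$. Then $K+y\subset K'$ and $\delta'_\theta(x+y)=\delta_\theta(x)$. With $c=\min_{K'}f'/\max_Kf>0$, it follows from (7) that $\mathcal L\gamma'(a)\ge c\,\mathcal L\gamma(a)\ge0$ for all $a>0$. In the limit,

$$\mathcal Lv'^+(a)\ge c\,\mathcal Lv^+(a)\ge0.$$

So $v'^+=0$ implies $v^+=0$. The same argument at the opposite end, using $m(-a)>0$, shows that $v'^-=0$ implies $v^-=0$. The four limits have total norm one, so $v'^+$ or $v'^-$ is nonzero. Each is supported in a half-line, and therefore $|\varphi'_+|+|\varphi'_-|>0$ almost everywhere.

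Along a corresponding sequence $(\theta_k)$, put $T_k=R_kw(\theta_k)$ and $\tau_k=R_kp'_*(\theta_k)$. Both tend to infinity, and $T'_k=T_k+2\tau_k$. By (4) and (7), the function $e^{-i\tau_kt}\mathcal L\gamma(it)\overline{\mathcal L\gamma'(it)}$ is real. Hence the imaginary part of

$$e^{-i\tau_kt}\varphi_+\overline{\varphi'_+}+e^{i\tau_kt}\varphi_-\overline{\varphi'_-}+e^{i(T_k+\tau_k)t}\varphi_+\overline{\varphi'_-}+e^{-i(T_k+\tau_k)t}\varphi_-\overline{\varphi'_+}$$

tends to zero in $L^1$. The differences of the four frequencies diverge, so the Riemann–Lebesgue lemma separates their coefficients:

$$\varphi_+\overline{\varphi'_+}=\overline{\varphi_-}\varphi'_-,\qquad\varphi_+\overline{\varphi'_-}=\overline{\varphi_-}\varphi'_+.$$

Taking moduli and adding gives $(|\varphi_+|-|\varphi_-|)(|\varphi'_+|+|\varphi'_-|)=0$, which proves the claim.

By (12), $\mu=\check\mu$ on $\{p'_*>0\}$. Thus $E_f$ lies in the subspace $\{p'_*=0\}$. Under C this gives $\Sigma'=\{0\}$ and $K'=K$. $\square$

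5.5. *Proofs of Proposition* 2.1 *and Corollaries* 2.1 *and* 2.2.

PROOF OF PROPOSITION 2.1. (i) The vectors $\int\chi(u)\,u\,d(\mu_f-\check\mu_f)$, with $\chi\in C(\mathbb S)$, form the space $E_f$. So C holds exactly when some $d$ of them have nonzero determinant. This is an open condition.

Choose $d$ points of differentiability of $\partial K$ with independent normals. The normal is continuous at such points. Let $g\in\mathcal P$, with support $K$, be proportional to a sum of narrow bumps at these points plus a sufficiently small constant. Then $\mu_g-\check\mu_g$ charges a small neighborhood of each of the $d$ normals, so $g$ satisfies C. The corresponding determinant for $(1-t)f+tg$ is a nonzero polynomial in $t$. It is therefore nonzero for arbitrarily small $t>0$.

(ii) It suffices to show that $\sigma\{\nu\perp e\}=0$ for each $e\in\mathbb S$. Near a point of this set, $\partial K$ is the graph of a strictly convex function over the tangent hyperplane, which contains the direction $e$. The derivative in direction $e$ vanishes at most once on each line parallel to $e$. Fubini's theorem gives the result.

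(iii) For $f=U_K$, the measure $\mu_f$ is a multiple of the surface area measure of $K$. By Minkowski's uniqueness theorem, it is even exactly when $K$ is centrally symmetric. With (ii), this settles the strictly convex case. If $d=2$ and C fails, then $\mu_f-\check\mu_f$ is carried by a pair $\{u,-u\}$. It must vanish, because a surface area measure has barycenter zero. $\square$

PROOF OF COROLLARY 2.1. Under (a), Proposition 2.1 and Theorem 2.1 give $L=K$. The analytic function $\hat U_K$ is nonzero on a dense set, so $Q'=Q$. Conversely, if $K=c+K_0$ with $K_0=-K_0$, then $U_K*U_{2K_0}=U_{c+2K_0}*U_{K_0}$, and (b) fails. $\square$

PROOF OF COROLLARY 2.2. Sufficiency is clear, since $g_{K,L}$ is proportional to $U_K*U_{-L}$. For necessity, translate $L$ so that $g_{K,L}$ is even. Then $U_K$ and $U_L$ satisfy (4), and hence (3). If $K$ is not centrally symmetric, Corollary 2.1 gives $L=K$. If $K$ has center $c$, then $F(z)=e^{2c\cdot z}F(-z)$. By (4) the same holds for $G$, so $L$ has center $c$. $\square$

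5.6. *Proof of Theorem* 3.1. Let $\rho_n$ be the norm of $\phi_n-\phi$ in $L^2(e^{-|\xi|^2}d\xi)$. Then $|D_n(g)^{1/2}-D(g)^{1/2}|\le\rho_n$ for all $g\in\mathcal P$. Since $\phi_n(\xi)$ is a mean of bounded independent variables, $E\rho_n^6\lesssim n^{-3}$. By the Borel–Cantelli lemma, almost surely $\rho_n^2\le n^{-1/2}$ for all large $n$.

Fix $M$ with $f\in\mathcal P_M$. As $D(f)=0$, we have $M_n\le M$ for large $n$. The selected densities $g_n$ then lie in $\mathcal P_M$, and $D(g_n)\to0$.

Extend each $g_n$ from its support to an $M$-Lipschitz function with values in $[1/M,M]$. By the Blaschke and Arzelà–Ascoli theorems, every subsequence has a further subsequence along which the supports converge in Hausdorff distance and the extensions converge uniformly on $B(0,M)$. The limiting set has volume at least $1/M$. So along this subsequence $g_n\to g$ in $L^1$ for some $g\in\mathcal P_M$, and $\hat K_n\to K_g$.

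By continuity $D(g)=0$. The characteristic function of $\varepsilon$ is real and positive near zero, so $f$ and $g$ satisfy (4). Theorem 2.1(ii) gives $K_g=K_f$. Every subsequential limit of $\hat K_n$ is therefore $K_f$. $\square$
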